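\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\nn}{\mathfrak{n}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of the moment bound for\\ operator-valued polynomials in GUE matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Parraud's bound on the moments of a polynomial in independent $N\times N$ GUE matrices with coefficients in a $C^*$-algebra. We build an isometry which, on polynomials of degree $m$ in the Gaussian entries, intertwines the random matrices with free semicircular variables up to an error $2m/N$. The only tools are Gaussian integration by parts, the Cauchy--Schwarz inequality and a polar decomposition. The resulting bound is stronger than the original one, and it gives strong convergence with matrix coefficients of dimension $\exp(o(N))$.

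One more step, based on Chebyshev polynomials, reaches the Tracy--Widom scale: with coefficients of dimension $D$, the norm exceeds its free counterpart by a factor $1+\varepsilon$ with probability at most $3DN\exp(-cN\varepsilon^{3/2})$.
\end{abstract}

\section{Introduction}

Let $X^N=(X_1^N,\dots,X_d^N)$ be independent GUE matrices of size $N$, let $x=(x_1,\dots,x_d)$ be a free semicircular system, and let $\A$ be a $C^*$-algebra. We wish to compare
\[
P(X^N)=\sum_{M\text{ monomial}} a_M\otimes M(X^N),\qquad a_M\in\A,
\]
with the operator $P(x)$. When $\A$ is a fixed matrix algebra, Haagerup and Thorbj\o rnsen \cite{HT} proved that $\norm{P(X^N)}$ converges to $\norm{P(x)}$. Estimates that are uniform in $\A$ became important when Hayes \cite{Hayes} reduced the Peterson--Thom conjecture to a statement with coefficients of dimension $N$. The main theorem of Parraud \cite[Theorem 1.1]{Par} is such an estimate. It says that if $\A$ has a faithful trace and $P$ has degree $n$, then
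\begin{equation}\label{eq:parraud}
\norm{\E\left[\id_\A\otimes\tr_N\left(P(X^N)^k\right)\right]}\le (3nk+1)\norm{P(x)}^k\exp\left(kC_{n,d}\max\left\{\frac{k^3}{N^2},\Big(\frac{k^3}{N^2}\Big)^{1/13}\right\}\right),
\end{equation}
and it includes the resulting bound on the $L^{2k}$-norm of $P(X^N)$. The proof in \cite{Par} expands the moments in powers of $N^{-2}$ and controls every coefficient through a combinatorial decomposition. Our proof involves no expansion, and goes as follows.
\begin{itemize}
\item We let $X_i^N$ act on random vectors that are polynomials in the Gaussian entries. Then $X_i^N=L_i+L_i^*$, where $L_i$ raises the degree by one. A three-line computation shows that $L_i^*L_j=\delta_{ij}$ up to an error $m/N$ in degree $m$.
\item Without the error, these are the relations of the free creation operators. A polar decomposition turns this observation into an isometry that carries each $X_i^N$ to $x_i$, up to an error $2m/N$. The isometry does not depend on $P$ or on $\A$.
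\item The $k$-th moment of $P(X^N)$ only involves degrees $m\le nk$, so each of the $k$ factors costs at most $\norm{P(x)}e^{O(k/N)}$.
\end{itemize}

\subsection{Moments of operator-valued polynomials}

\begin{theorem}\label{thm:main}
Consider
\begin{itemize}
\item an arbitrary $C^*$-algebra $\A$,
\item a polynomial $P\in\A\langle X_1,\dots,X_d\rangle$ of degree at most $n$,
\item a $d$-tuple $X^N$ of independent GUE matrices of size $N$, and a free semicircular system $x$.
\end{itemize}
There is a constant $C_{n,d}$, depending only on $n$ and $d$, such that for all $k,N\ge1$,
\begin{equation}\label{eq:main1}
\norm{\E\left[\id_\A\otimes\tr_N\left(P(X^N)^k\right)\right]}\le\norm{P(x)}^k\exp\left(C_{n,d}\frac{k^2}{N}\right).
\end{equation}
If $\A$ is equipped with a tracial state, then
\begin{equation}\label{eq:main2}
\E\left[\norm{P(X^N)}_{L^{2k}}\right]\le\norm{P(x)}\exp\left(C_{2n,d}\frac{k}{N}\right).
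\end{equation}
\end{theorem}

With $t=k^3/N^2$ we have $k/N\le t^{1/2}\le\max\{t,t^{1/13}\}$. Hence Theorem \ref{thm:main} implies both inequalities of \cite[Theorem 1.1]{Par}, for all $k$ and $N$. Its proof consists of Sections \ref{sec:lemmas} and \ref{sec:proofmain}, and relies only on the elementary facts recalled in Section \ref{sec:framework}.

The usual application is strong convergence with coefficients of large dimension. This was established for dimension $o(N^{1/4})$ in \cite{Pisier}, $o(N^{1/3})$ in \cite{CGP} and $o(N/\log^3N)$ in \cite{BBvH}. The case needed by Hayes was settled in \cite{BeC,BoC,MdlS}, and Parraud deduced from \eqref{eq:parraud} that dimension $\exp(o(N^{2/3}))$ is allowed. Chen, Garza-Vargas and van Handel \cite{CGvH} reached $\exp(o(N))$ by the polynomial method. Their proof combines the genus expansion, polynomial interpolation, Bernstein's inequality, an expansion for smooth test functions and a bootstrap by concentration of measure. Theorem \ref{thm:main} gives the same range without these tools.

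\begin{theorem}\label{thm:strong}
Consider
\begin{itemize}
\item a $d$-tuple $X^N$ of GUE matrices and a $d'$-tuple $U^N$ of Haar unitary matrices, all independent and of size $N$,
\item a free family $(x,u)$ of $d$ semicircular variables and $d'$ Haar unitaries,
\item tuples $Y^M$ of deterministic matrices of size $M$ that converge strongly to a tuple $y$ in a $C^*$-algebra $\B$ with a faithful trace.
\end{itemize}
If $M_N\to\infty$ and $\log M_N=o(N)$, then almost surely $(X^N\otimes I_{M_N},U^N\otimes I_{M_N},I_N\otimes Y^{M_N})$ converges strongly to $(x\otimes1,u\otimes1,1\otimes y)$ in the minimal tensor product.
\end{theorem}

Deterministic matrices can be included by the same argument.

\begin{theorem}\label{thm:det}
Consider
\begin{itemize}
\item a $C^*$-algebra $\A$ and $P=\sum_Ma_M\otimes M\in\A\langle X_1,\dots,X_d,Z_1,\dots,Z_q\rangle$ of degree at most $n$,
\item deterministic matrices $Z^N=(Z^N_1,\dots,Z^N_q)$ of size $N$, and $\rho\ge\max\{2,\norm{Z_1^N},\dots,\norm{Z_q^N}\}$,
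\item a $d$-tuple $X^{\nn N}$ of independent GUE matrices of size $\nn N$, and a free semicircular system $x$ that is free from $\M_N(\C)$.
\end{itemize}
Assume that $P(x,Z^N)\ne0$, and set $\kappa=\rho^n\sum_M\norm{a_M}/\norm{P(x,Z^N)}$. Then for all $k\geq 1$,
\[
\norm{\E\left[\id_\A\otimes\tr_{\nn N}\left(P(X^{\nn N},Z^N\otimes I_\nn)^k\right)\right]}\le\norm{P(x,Z^N)}^k\exp\left(\kappa n^2\frac{k^2}{\nn}\right).
\]
If $\A$ is equipped with a tracial state, then
\[
\E\left[\norm{P(X^{\nn N},Z^N\otimes I_\nn)}_{L^{2k}}\right]\le\norm{P(x,Z^N)}\exp\left(2\kappa^2n^2\frac{k}{\nn}\right).
\]
\end{theorem}

Since $1\le\kappa\le\kappa^2\le\kappa^4$, this implies \cite[Theorem 1.3]{Par}. The two other theorems of \cite{Par}, an expansion for smooth functions and an inequality for permuted tensor products, are neither used nor reproved here.

\subsection{The Tracy--Widom scale}

By analogy with a single GUE matrix, Parraud suggests that the best possible exponent in \eqref{eq:main2} is of order $k^2/N^2$. Similarly, the tail bound of \cite[Theorem 1.1]{CGvH} has exponent $N\varepsilon^2$ and gives the rate $(\log N/N)^{1/2}$, while \cite[Section 1.3.2]{CGvH} leaves open the expected rate $N^{-2/3+o(1)}$. Half a page of additional work yields these improvements.

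\begin{theorem}\label{thm:sharp}
In the setting of Theorem \ref{thm:main}, there are constants $C,c>0$, depending only on $n$ and $d$, for which the following hold.
\begin{itemize}
\item If $\A$ is equipped with a tracial state, then for all $k,N\ge1$,
\begin{equation}\label{eq:sharp1}
\E\left[\norm{P(X^N)}_{L^{2k}}^{2k}\right]\le\sqrt2\,\norm{P(x)}^{2k}\exp\left(C\frac{k^3}{N^2}\right).
\end{equation}
\item If $\A=\M_D(\C)$, then for all $0<\varepsilon\le1$,
\begin{equation}\label{eq:sharp2}
\P\left(\norm{P(X^N)}>(1+\varepsilon)\norm{P(x)}\right)\le3DN\exp\left(-cN\varepsilon^{3/2}\right).
\end{equation}
\end{itemize}
\end{theorem}

In particular, if $D=N^{O(1)}$, then $\norm{P(X^N)}\le(1+O((\log N/N)^{2/3}))\norm{P(x)}$ with probability tending to one. The Tracy--Widom law for $P=X_1$ shows that the power $2/3$ cannot be increased. To our knowledge, Theorem \ref{thm:sharp} is new for general polynomials. It rests on an identity of Carne \cite{Carne}. Chebyshev polynomials are of course a familiar tool at the edge of the spectrum, see for instance \cite{FS,CGvH}.

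\subsection{An approximate intertwiner}

All of the above comes from one statement. Let $\K$ be the space of $\C^N$-valued polynomials in the entries of $X^N$, with the norm $\norm f=(\E|f|^2)^{1/2}$. Let $\F$ be the full Fock space on which $x$ acts.

\begin{theorem}\label{thm:W}
There is a linear isometry $W:\K\to\F\otimes\K$ such that for every $i$ and every $f\in\K$ of degree at most $m$,
\[
\norm{WX_i^Nf-(x_i\otimes1)Wf}\le\frac{2m}{N}\norm f.
\]
\end{theorem}

Each half of the proof has predecessors. The closest work is that of Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW}; see also \cite{CC}. They write a Gaussian matrix as a creation part plus an annihilation part, restrict it to low degrees, and estimate it through the commutation relations. Lemma \ref{lem:gram} is an estimate of this kind. Their main results concern matrices that are linear in the Gaussian variables. Their comparison with the free model is of the type of Lehner's formula, and it involves a covariance parameter which, in our setting, can grow with the dimension of the coefficients.

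The passage from deformed creation operators to free ones by polar decomposition comes from the work of Dykema and Nica \cite{DN} and of J\o rgensen, Schmitt and Werner \cite{JSW} on the $q$-commutation relations. The formula that defines $W$ is Popescu's Poisson kernel \cite{Pop}. What we add is the observation that these two ideas fit together for GUE matrices. This handles all polynomials and all coefficients at once, with no linearization and no formula for $\norm{P(x)}$.

\section{Framework and standard facts}\label{sec:framework}

\subsection{Noncommutative polynomials}

Inner products are antilinear in the first variable, and $\tr_N=\frac1N\Tr$. We fix a faithful representation $\A\subset B(H)$. An element of $\A\langle X_1,\dots,X_d\rangle$ is a finite sum $P=\sum_Ma_M\otimes M$ over monomials $M$. Its adjoint $P^*$ is obtained by replacing each $a_M$ by $a_M^*$ and reversing each $M$. If $\tau_\A$ is a tracial state on $\A$ and $T\in\A\otimes\M_N(\C)$, then
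\[
\norm T_{L^{2k}}=\left(\tau_\A\otimes\tr_N\left((T^*T)^k\right)\right)^{1/2k}.
\]
A sequence of tuples \emph{converges strongly} if both the trace and the norm of every $*$-polynomial in them converge to those of the limit.

\subsection{The full Fock space}

The full Fock space $\F$ has an orthonormal basis $(e_w)$ indexed by the words $w$ in the letters $1,\dots,d$. The vector of the empty word is denoted by $\Omega$. The creation operators $\ell_ie_w=e_{iw}$ satisfy
\begin{equation}\label{eq:toeplitz}
\ell_i^*\ell_j=\delta_{ij},\qquad\ell_i^*\Omega=0.
\end{equation}
The operators $x_i=\ell_i+\ell_i^*$ form a free semicircular system for the faithful trace $\tau=\langle\Omega,\cdot\,\Omega\rangle$ on $C^*(x)$, see \cite[Lecture 7]{NS}. Clearly $\norm{x_i}\le2$. The minimal tensor norm $\norm{P(x)}$ is the norm of $\sum_Ma_M\otimes M(x)$ on $H\otimes\F$.

\subsection{GUE matrices and Wiener chaos}

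We write $X$ for $X^N$, and $X_{irs}$ for the $(r,s)$ entry of $X_i$. The entries are centered and jointly Gaussian, with $\overline{X_{irs}}=X_{isr}$ and $\E[\overline{X_\alpha}X_\beta]=\delta_{\alpha\beta}/N$ for triples $\alpha,\beta$. Let $\Pol$ be the ring of complex polynomials in these $dN^2$ variables, with partial derivatives $\partial_{irs}$ and inner product $\langle f,g\rangle=\E[\bar fg]$.

Gaussian integration by parts reads $\E[X_{irs}f]=\frac1N\E[\partial_{isr}f]$. Since $\overline{\partial_{isr}f}=\partial_{irs}\bar f$, it shows that the adjoint on $\Pol$ of $b_{irs}=N^{-1/2}\partial_{irs}$ is $b_{irs}^*=\sqrt N\,X_{irs}-b_{isr}$. Therefore
\begin{equation}\label{eq:ccr}
X_{irs}=\frac{b^*_{irs}+b_{isr}}{\sqrt N},\qquad b_\alpha b_\beta^*=\delta_{\alpha\beta}+b_\beta^*b_\alpha.
\end{equation}

Let $\Pol_m$ be the $m$-th Wiener chaos, which consists of the polynomials of degree at most $m$ that are orthogonal to all polynomials of smaller degree. The operator $b_\alpha$ lowers the degree, and $b_\alpha^*$ raises it by at most one. As they are adjoint to each other, $b_\alpha\Pol_m\subset\Pol_{m-1}$ and $b_\alpha^*\Pol_m\subset\Pol_{m+1}$. For $f\in\Pol_m$, the element $\sum_\alpha b_\alpha^*b_\alpha f-mf$ of $\Pol_m$ has degree less than $m$ by Euler's identity, so it vanishes. Hence
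\begin{equation}\label{eq:number}
\sum_\alpha\norm{b_\alpha f}^2=m\norm f^2\qquad(f\in\Pol_m).
\end{equation}

The space $\K=\Pol^N$ is the algebraic orthogonal sum of the finite-dimensional spaces $\K_m=\Pol_m^N$. We set $\K_{\le m}=\K_0\oplus\dots\oplus\K_m$. On the Hilbert tensor product $\F\otimes\K$, we abbreviate $\ell_i\otimes1$ and $x_i\otimes1$ to $\ell_i$ and $x_i$.

\section{The main lemmas}\label{sec:lemmas}

\subsection{The Gaussian creation operators are almost free}

By \eqref{eq:ccr}, the matrix $X_i$ acts on $\K$ as $L_i+L_i^*$, where
\[
(L_if)_r=\frac1{\sqrt N}\sum_{s=1}^Nb_{irs}^*f_s.
\]
We collect these operators in a row $L(f_1,\dots,f_d)=\sum_iL_if_i$, which maps $\K_m^d$ to $\K_{m+1}$.

\begin{lemma}\label{lem:gram}
On $\K_m^d$ we have $\norm{L^*L-1}\le m/N$.
\end{lemma}

\begin{proof}
Index the components of $f\in\K_m^d$ by pairs $u=(i,s)$, and write $b_{ru}=b_{irs}$. By \eqref{eq:ccr},
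\[
\norm{Lf}^2=\frac1N\sum_{r,u,v}\langle b_{ru}^*f_u,b_{rv}^*f_v\rangle=\norm f^2+\frac1N\sum_{r,u,v}\langle b_{rv}f_u,b_{ru}f_v\rangle.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:number}, the last sum has modulus at most $\sum_{r,u,v}\norm{b_{rv}f_u}^2=m\norm f^2$.
\end{proof}

\subsection{Construction of the intertwiner}

\begin{proof}[Proof of Theorem \ref{thm:W}]
Take the polar decomposition $L=V|L|$ on each $\K_m^d$. Here $V:\K_m^d\to\K_{m+1}$ is a partial isometry with $V^*L=|L|$, and we set $V^*=0$ on $\K_0$. The projection $\Delta=1-VV^*$ satisfies $\Delta L=0$. The operator $|L|$ preserves each $\K_m^d$, so Lemma \ref{lem:gram} and the inequality $|\sqrt t-1|\le|t-1|$ give
\begin{equation}\label{eq:R}
\norm{\,|L|-1\,}\le\frac mN\qquad\text{on }\K_{\le m}^d.
\end{equation}

Let $\ell(g_1,\dots,g_d)=\sum_i\ell_ig_i$. By \eqref{eq:toeplitz}, this is an isometry from $(\F\otimes\K)^d$ to $\F\otimes\K$ whose range is orthogonal to $\Omega\otimes\K$. Since $V^*$ lowers the degree, we may define $W$ by induction on the degree through
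\begin{equation}\label{eq:defW}
Wf=\Omega\otimes\Delta f+\ell\,WV^*f,
\end{equation}
where $W$ acts on $d$-tuples componentwise. By the same induction, $\norm{Wf}^2=\norm{\Delta f}^2+\norm{V^*f}^2=\norm f^2$, so $W$ is an isometry.

Formula \eqref{eq:defW} gives $WL=\ell W|L|$ and $\ell^*W=WV^*$. As $L^*=|L|V^*$, it follows that
\begin{equation}\label{eq:defect}
WL-\ell W=\ell W(|L|-1),\qquad WL^*-\ell^*W=W(|L|-1)V^*.
\end{equation}
By \eqref{eq:R}, both operators have norm at most $m/N$ in degrees at most $m$. Their $i$-th entries are $WL_i-\ell_iW$ and $WL_i^*-\ell_i^*W$, and these add up to $WX_i-x_iW$.
\end{proof}

\subsection{Polynomials acting on vectors of low degree}

We first bound the coefficients of $P$ by $\norm{P(x)}$. The same fact appears, with another proof, as \cite[Lemma 3.8]{Par}.

\begin{lemma}\label{lem:coef}
There is a constant $K_{n,d}$ such that $2^n\sum_M\norm{a_M}\le K_{n,d}\norm{P(x)}$ whenever $P=\sum_Ma_M\otimes M$ has degree at most $n$.
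\end{lemma}

\begin{proof}
If $M=X_{i_1}\cdots X_{i_j}$, then $M(x)\Omega$ is $e_{i_1\cdots i_j}$ plus a combination of shorter words. The vectors $M(x)\Omega$ with $\deg M\le n$ are thus linearly independent, so there are $\zeta_M\in\F$ with $\langle\zeta_M,M'(x)\Omega\rangle=\delta_{MM'}$. Then $\langle h',a_Mh\rangle=\langle h'\otimes\zeta_M,P(x)(h\otimes\Omega)\rangle$ for all $h,h'\in H$. Hence $\norm{a_M}\le\norm{\zeta_M}\norm{P(x)}$.
\end{proof}

In particular $P(x)=0$ only if $P=0$, a trivial case that we exclude from now on.

\begin{lemma}\label{lem:step}
Let $P$ have degree at most $n$, and set $\kappa=2^n\sum_M\norm{a_M}/\norm{P(x)}$, so that $1\le\kappa\le K_{n,d}$. Then for all $f\in H\otimes\K_{\le m}$,
\[
\norm{P(X)f}\le\norm{P(x)}\exp\left(\kappa\,\frac{n(m+n)}N\right)\norm f.
\]
\end{lemma}

\begin{proof}
Set $\eta=2(m+n)/N$. By Theorem \ref{thm:W}, on $\K_{\le m+n}$ we have $\norm{WX_i-x_iW}\le\eta$, and therefore $\norm{X_i}=\norm{WX_i}\le2+\eta$. For $M=X_{i_1}\cdots X_{i_j}$ with $j\le n$, write
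\[
WM(X)-M(x)W=\sum_{t=1}^jx_{i_1}\cdots x_{i_{t-1}}\,(WX_{i_t}-x_{i_t}W)\,X_{i_{t+1}}\cdots X_{i_j}.
\]
On $\K_{\le m}$, this operator has norm at most
\[
\sum_{t=1}^j2^{t-1}\eta(2+\eta)^{j-t}=(2+\eta)^j-2^j\le2^n(e^{n\eta/2}-1).
\]
Now $1\otimes W$ is an isometry, and
\[
(1\otimes W)P(X)f=P(x)(1\otimes W)f+\sum_M\big(a_M\otimes(WM(X)-M(x)W)\big)f.
\]
Hence $\norm{P(X)f}\le\norm{P(x)}\big(1+\kappa(e^{n\eta/2}-1)\big)\norm f$. Since $\kappa\ge1$, Bernoulli's inequality gives $1+\kappa(e^{n\eta/2}-1)\le e^{\kappa n\eta/2}$.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

The space $H\otimes\K_0=H\otimes\C^N$ consists of the deterministic vectors. If $f$ is a unit vector in it, then $P(X)^jf\in H\otimes\K_{\le nj}$. Applying Lemma \ref{lem:step} with $m=0,n,\dots,(k-1)n$, we get
\[
\norm{\E[P(X)^k]f}\le\norm{P(X)^kf}\le\norm{P(x)}^k\exp\left(\kappa\,\frac{n^2(1+\dots+k)}N\right)\le\norm{P(x)}^k\exp\left(\kappa n^2\frac{k^2}N\right).
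\]
The map $\id_\A\otimes\tr_N$ is contractive, because it averages the $N$ diagonal blocks. This proves \eqref{eq:main1} with $C_{n,d}=n^2K_{n,d}$.

Next, apply \eqref{eq:main1} to $P^*P$, which has degree at most $2n$, and compose with $\tau_\A$. We obtain
\begin{equation}\label{eq:moment}
\E\left[\norm{P(X)}_{L^{2k}}^{2k}\right]\le\norm{P(x)}^{2k}\exp\left(C_{2n,d}\frac{k^2}N\right),
\end{equation}
and \eqref{eq:main2} follows by Jensen's inequality.\qed

\subsection{Proof of Theorem \ref{thm:det}}

Let $(E_a)_{1\le a\le N^2}$ be a basis of the self-adjoint matrices of size $N$ with $\Tr(E_aE_b)=\delta_{ab}/N$. Then $\sum_a(E_a)_{rs}\overline{(E_a)_{r's'}}=\delta_{rr'}\delta_{ss'}/N$, and in particular $\sum_aE_a^2=I_N$. Let $(X_{i,a})$ be $dN^2$ independent GUE matrices of size $\nn$, and let $(x_{i,a})$ be a free semicircular system. Comparing covariances shows that we may take
\[
X_i^{\nn N}=\sum_aE_a\otimes X_{i,a}.
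\]
Likewise, the operators $x_i=\sum_aE_a\otimes x_{i,a}$ form a free semicircular system that is free from $\M_N(\C)\otimes1$ \cite{Voi}. This is the realization used to define $P(x,Z^N)$ in \cite[Section 2.3]{Par}.

Let $W$ be the isometry built in Section \ref{sec:lemmas} for the family $(X_{i,a})$, and set $\widetilde W=I_N\otimes W$. Fix $i$, and let $\Gamma$ be the column whose entry in position $(j,a)$ is $\delta_{ij}E_a\otimes1$. We regard it as acting on $\C^N\otimes\K$ or on $\C^N\otimes\F\otimes\K$. In both cases it is an isometry, and
\[
\widetilde WX_i^{\nn N}-x_i\widetilde W=\big(I_N\otimes(WL-\ell W)\big)\Gamma+\Gamma^*\big(I_N\otimes(WL^*-\ell^*W)\big).
\]
By \eqref{eq:R} and \eqref{eq:defect}, this operator has norm at most $2m/\nn$ on $\C^N\otimes\K_{\le m}$. Moreover, $\widetilde W$ intertwines $Z_j^N\otimes I_\nn$ with $Z_j^N\otimes1$ exactly.

The proof of Lemma \ref{lem:step} therefore applies with $\eta=2(m+n)/\nn$, and with $\rho$ in place of $2$ as the bound on the free variables. Indeed, for $j\le n$ we have $(\rho+\eta)^j-\rho^j\le\rho^n(e^{n\eta/2}-1)$ because $\rho\ge2$. The first inequality of the theorem now follows as in Section \ref{sec:proofmain}. For the second one, add the matrices $(Z_j^N)^*$ to the variables. Then apply the first inequality to $P^*P$, whose degree is at most $2n$ and whose parameter is at most $\kappa^2$, and use Jensen's inequality.\qed

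\subsection{Proof of Theorem \ref{thm:strong}}

The deduction from a moment bound is standard, and we follow \cite{CGP,CM}.

Assume first that $d'=0$. Fix a $*$-polynomial $P$ of degree $n$, and set
\[
S_N=P(X^N\otimes I_{M_N},I_N\otimes Y^{M_N}),\qquad s_N=P(x\otimes I_{M_N},1\otimes Y^{M_N}),\qquad s=P(x\otimes1,1\otimes y).
\]
We view $S_N$ as a polynomial in $X^N$ with coefficients in $\M_{M_N}(\C)$. Since $\norm{S_N}^{2k}\le NM_N\norm{S_N}_{L^{2k}}^{2k}$, Markov's inequality and \eqref{eq:moment} with $k=\lfloor\varepsilon N/C_{2n,d}\rfloor$ give
\[
\P\left(\norm{S_N}>e^\varepsilon\norm{s_N}\right)\le NM_N\,e^{-2k\varepsilon+C_{2n,d}k^2/N}\le NM_N\,e^{-k\varepsilon}.
\]
For each $\varepsilon>0$ this is summable in $N$. Hence $\limsup\norm{S_N}\le\limsup\norm{s_N}$ almost surely.

The algebra $C^*(x)$ is exact, being a subalgebra of the nuclear Cuntz--Toeplitz algebra \cite[Section 4.6]{BO}. Thus the minimal tensor product with $C^*(x)$ commutes with taking the quotient $\prod_N\M_{M_N}(\C)/\bigoplus_N\M_{M_N}(\C)$. The strong convergence of $Y^{M_N}$ embeds $C^*(y)$ in this quotient, so $\limsup\norm{s_N}=\norm s$.

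By Voiculescu's theorem \cite[Theorem 5.4.2]{AGZ}, the normalized trace of every monomial in $X^N$ converges almost surely to its free value. Since traces of elementary tensors factor, we have convergence in distribution, and $\liminf\norm{S_N}\ge\norm s_{L^{2k}}$ for every $k$. A product of faithful traces is faithful on the minimal tensor product, so $\norm s_{L^{2k}}\to\norm s$ as $k\to\infty$. Therefore $\norm{S_N}\to\norm s$ almost surely. Considering the countably many polynomials with coefficients in $\mathbb Q+\mathrm i\mathbb Q$ settles the case $d'=0$.

For $d'>0$ we use the coupling of Collins and Male \cite{CM}. On an enlarged probability space, write
\[
U_j^N=O\,\mathrm{diag}(e^{2\pi\mathrm i\theta_1},\dots,e^{2\pi\mathrm i\theta_N})\,O^*,\qquad0\le\theta_1<\dots<\theta_N<1,
\]
where $O$ is a Haar unitary matrix independent of $\theta$. Let $\lambda_1<\dots<\lambda_N$ be the eigenvalues of an independent GUE matrix, and set $\widetilde X_j^N=O\,\mathrm{diag}(\lambda_1,\dots,\lambda_N)\,O^*$. Doing this independently for each $j$, we obtain a tuple $(X^N,\widetilde X^N)$ of $d+d'$ independent GUE matrices.

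Let $F$ be the distribution function of the semicircle law. Almost surely, the empirical measures of $\theta$ and $\lambda$ converge to the uniform law and the semicircle law. Both limits have continuous distribution functions, so $\max_r|\theta_r-r/N|\to0$ and $\max_r|F(\lambda_r)-r/N|\to0$. With $\varphi=e^{2\pi\mathrm iF}$, this gives $\Vert U_j^N-\varphi(\widetilde X_j^N)\Vert\to0$. Strong convergence is preserved by continuous functional calculus and by perturbations that tend to zero in norm. Finally, $\varphi$ maps a semicircular variable to a Haar unitary. The theorem thus follows from the first case applied to $(X^N,\widetilde X^N)$.\qed

\subsection{Proof of Theorem \ref{thm:sharp}}

We may assume that $n\ge1$ and $\norm{P(x)}=1$. Let $G=(P^*P)(X)$, let $f\in H\otimes\K_0$ be a unit vector, and let $T_q$ be the Chebyshev polynomial defined by $T_q(\cos\theta)=\cos(q\theta)$.

For $1\le q\le N$, let $G_q$ be the compression of $G$ to $H\otimes\K_{\le2nq}$. It is a self-adjoint operator, and $G^jf=G_q^jf$ for $j\le q$. Lemma \ref{lem:step}, applied to $P^*P$, gives $\norm{G_q}\le e^{\gamma q/N}$ with $\gamma=8n^2K_{2n,d}$. Set $\beta^2=2(e^\gamma-1)$. By convexity,
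\[
\norm{G_q}\le1+\frac{\beta^2q}{2N}\le\cosh\left(\beta\sqrt{q/N}\right).
\]
The maximum of $|T_q|$ on $[-\cosh\theta,\cosh\theta]$ is $\cosh(q\theta)$. The spectral theorem therefore gives
\begin{equation}\label{eq:cheb}
\norm{T_q(G)f}=\norm{T_q(G_q)f}\le\exp\left(\beta q^{3/2}N^{-1/2}\right).
\end{equation}
For $q=0$ this bound is trivial.

Let $\xi$ be a sum of $k$ independent uniform signs, with expectation $\E'$. Expanding $\big((e^{\mathrm i\theta}+e^{-\mathrm i\theta})/2\big)^k$ gives Carne's identity $t^k=\E'[T_{|\xi|}(t)]$. By the inequality $a^{3/4}b^{1/4}\le a+b/4$,
\[
\beta q^{3/2}N^{-1/2}\le\frac{q^2}{4k}+16\beta^4\frac{k^3}{N^2}.
\]
Moreover, if $g$ is a standard Gaussian variable, then
\[
\E'\big[e^{\xi^2/4k}\big]=\E\big[\cosh(g/\sqrt{2k})^k\big]\le\E\big[e^{g^2/4}\big]=\sqrt2.
\]
For $k\le N$, these facts and \eqref{eq:cheb} yield
\[
\norm{\E[G^k]f}\le\norm{G^kf}\le\E'\norm{T_{|\xi|}(G)f}\le\sqrt2\exp\left(16\beta^4\frac{k^3}{N^2}\right).
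\]
Applying $\tau_\A\otimes\tr_N$ to $\E[G^k]$ proves \eqref{eq:sharp1} for $k\le N$. For $k>N$ it follows from \eqref{eq:moment}, since then $k^2/N\le k^3/N^2$.

Finally, let $\A=\M_D(\C)$ and $0<\varepsilon\le1$, so that $(1+\varepsilon)^2\ge e^\varepsilon$. By \eqref{eq:sharp1} and Markov's inequality, for every integer $k\ge0$,
\[
\P\left(\norm{P(X)}>1+\varepsilon\right)\le\sqrt2\,DN\exp\left(-k\varepsilon+C\frac{k^3}{N^2}\right).
\]
For $k=\lfloor N\sqrt{\varepsilon/(2C)}\rfloor$, the exponent is at most $-k\varepsilon/2\le\frac12-N\varepsilon^{3/2}/\sqrt{8C}$. Since $\sqrt{2e}<3$, this proves \eqref{eq:sharp2}.\qed

\end{document}
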